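# Finite-alphabet reduction of the zero-temperature problem on countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freire and Vargas proved that, for a summable potential $f$ on a transitive countable Markov shift, the equilibrium states $\mu_t$ of $tf$ have accumulation points as $t\to\infty$. We show that these are exactly the accumulation points of the equilibrium states of one finite-alphabet subshift. More precisely, for every $L$, one finite subshift reproduces the pressure, the entropy and the law of blocks of length up to $e^{Lt}$, with error at most $e^{-Lt}$, at all low temperatures simultaneously. The potential may have infinite range and needs only Bowen's distortion bound. Summability is replaced by the existence of a maximizing measure and an exponential bound on the number of excursions of given cost. No faster growth rate can be allowed.

## 1. Introduction

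### Setting

Let $(\Sigma,\sigma)$ be the one-sided Markov shift of a strongly connected directed graph with vertex set $\mathbb N$. A path $w=w_0\dots w_n$ has length $|w|=n\ge0$ and defines a cylinder $[w]$. If $u$ ends where $v$ begins, $uv$ is their concatenation, of length $|u|+|v|$. A loop is a closed path of positive length.

For $A\subset\mathbb N$ put $[A]=\{x:x_0\in A\}$. A nonempty set $F\subset\mathbb N$ is *irreducible* if any two of its symbols are joined by a path of positive length in $F$. Every finite set lies in a finite irreducible set. We write $\Sigma_F$ for the subshift on the alphabet $F$.

Throughout, $f:\Sigma\to\mathbb R$ is continuous, bounded above, and satisfies Bowen's condition
$$B:=\sup_{n\ge1}\ \sup\{S_nf(x)-S_nf(y):x_i=y_i\text{ for }0\le i\le n\}<\infty,$$
where $S_nf=\sum_{i<n}f\circ\sigma^i$. If $V_n(f)$ is the usual $n$-th variation, then $B\le\sum_{n\ge2}V_n(f)$. So summable variations suffice, and $V_1(f)$ may be infinite.

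Invariant measures are probability measures, and $\nu(f)=\int f\,d\nu$. Put $\beta=\sup_\nu\nu(f)$, and call $\nu$ *maximizing* if $\nu(f)=\beta$. Let
$$P_F(t)=\sup\{h(\nu)+t\nu(f):\nu\text{ invariant on }\Sigma_F,\ \nu(f)>-\infty\},\qquad P=P_{\mathbb N}.$$
A measure attaining the supremum is an equilibrium state. When it is unique we denote it by $\mu_t^F$, or by $\mu_t$ if $F=\mathbb N$. A *ground state* is a weak accumulation point of these measures as $t\to\infty$.

### Known results

The potential is *summable* if $\sum_b\exp(\sup f|_{[b]})<\infty$.

**Existence.** For summable $f$ with $\sum_{n\ge1}V_n(f)<\infty$, Freire and Vargas [FV] proved that $\mu_t$ exists for $t>1$ and that ground states exist. They showed that $\mu_t^F\to\mu_t$ along an exhaustion of the alphabet, for each fixed $t$. For Markov potentials they also proved convergence of the entropy. This extended the finitely primitive case [JMU, Mo]. Cao [C] treated summable almost-additive potentials.

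Velozo [Ve] obtained equilibrium states, maximizing measures and maximizing zero-temperature limits with summability replaced by finite pressure and $\beta_\infty<\beta$. Here $\beta_\infty$ is the supremum of $\limsup_k\nu_k(f)$ over sequences of invariant measures with $\nu_k[b]\to0$ for every $b$, and $\sup\emptyset=-\infty$.

**Selection.** Bissacot and Freire [BF] showed that the maximizing measures of regular coercive potentials live on a finite alphabet. This does not say which of them are ground states.

On finite alphabets, $\mu_t$ converges if $f$ has finite range, that is, depends on finitely many coordinates [Br, Le, CGU]. For Lipschitz $f$ it may diverge [CH], and its behaviour can be sensitive to arbitrarily small perturbations [CR].

On countable alphabets, Kempton [K] proved convergence for finite-range potentials under the big images and preimages property. Beltrán, Littin, Maldonado and Vargas [BLMV] proved it on transitive shifts for summable Markov potentials with $V_1(f)<\infty$. Both proofs compare $\mu_t$ with a finite subsystem through exact Markov chain formulas. Large deviation principles at zero temperature appear in [BMP, Va].

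### New results

The *weight* of a path is $f(w)=\inf_{[w]}S_{|w|}f$, and its *cost* is $\beta|w|-f(w)$. An *excursion* from $A_0\subset\mathbb N$ is a path of positive length whose endpoints lie in $A_0$ and whose other symbols do not. For $s>0$ consider the following condition.

> **$(E_s)$** There is a finite nonempty set $A_0$ whose set $\Gamma$ of excursions satisfies $\sum_{\gamma\in\Gamma}e^{-s\,\mathrm{cost}(\gamma)}<\infty$.

Let $\mathcal N(R)$ be the number of excursions of cost at most $R$. The sum converges for some $s$ exactly when $\mathcal N(R)$ is finite and grows at most exponentially.

We compare measures by total variation on blocks:
$$\|\mu-\nu\|_n=\tfrac12\sum_{|w|=n}|\mu[w]-\nu[w]|.$$

**Theorem 1.** *Suppose that $f$ satisfies $(E_s)$ and has a maximizing measure. Then for every $t>s$, $P(t)$ is finite and $tf$ has a unique equilibrium state $\mu_t$.*

*Moreover, for all $t_0>s$ and $L>0$ there is a finite set $A$ such that, for every finite irreducible $F\supset A$ and every $t\ge t_0$:*

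- *(a) $0\le P(t)-P_F(t)\le e^{-Lt}$;*
- *(b) $\|\mu_t-\mu_t^F\|_n\le e^{-Lt}$ for all $n\le e^{Lt}$;*
- *(c) $|h(\mu_t)-h(\mu_t^F)|\le e^{-Lt}$.*

**Proposition 2.** *The hypotheses of Theorem 1 hold*

- *(i) with $s=1$, if $f$ is summable;*
- *(ii) for some $s$, if $\beta_\infty<\beta$ and $P(t_1)<\infty$ for some $t_1>0$;*
- *(iii) for all $s>0$, for certain bounded potentials with $\beta_\infty=\beta$.*

**Corollary 3.** *Under the hypotheses of Theorem 1, every sufficiently large finite irreducible $F$ has the following property. For any sequence $t_k\to\infty$, $\mu_{t_k}$ converges if and only if $\mu_{t_k}^F$ converges, and the limits agree.*

*In particular, $f$ and $f|_{\Sigma_F}$ have the same nonempty set of ground states. Every ground state $\mu_\infty$ is maximizing, and*
$$h(\mu_\infty)=\lim_{t\to\infty}h(\mu_t)=\max\{h(\nu):\nu\text{ maximizing}\}.$$

**Corollary 4.** *If in addition $f$ has finite range, then $\mu_t$ converges. For every path $w$ there are $\kappa_w>0$, $I_w\ge0$ and $\varepsilon_w>0$ with*
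$$\mu_t[w]=\kappa_we^{-I_wt}\bigl(1+O(e^{-\varepsilon_wt})\bigr).$$

The growth condition cannot be relaxed.

**Theorem 5.** *(a) Let $\omega:[0,\infty)\to[0,\infty)$ satisfy $\omega(R)/R\to\infty$. There are a transitive shift and a bounded potential, depending only on $x_0$ and having a maximizing measure, such that $\mathcal N(R)\le e^{\omega(R)}$ for all $R\ge0$, but $tf$ has no equilibrium state for large $t$.*

*(b) There are a transitive shift and a symbol $a$ such that, for $f=-1_{[a]}$, the equilibrium state $\mu_t$ exists and is unique for all $t>0$, and there are two distinct ground states.*

Theorem 1, Proposition 2(i) and Corollary 3 contain both theorems of [FV]. To my knowledge, the identification of the ground states in Corollary 3 was not known for general infinite-range potentials, even for summable Hölder potentials on the full shift. The uniform estimates of Theorem 1 also appear to be new. Proposition 2 shows that, for potentials satisfying Bowen's condition, our hypothesis is strictly weaker than that of [Ve]. Corollary 4 extends [BLMV] beyond summability and gives asymptotics with a prefactor and a rate.

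### Method

Approximation by finite subshifts is the method of [FV], and comparison with one finite subsystem is the idea of [K]. Section 2 adapts standard arguments of Bowen and of Buzzi and Sarig [BS].

The main new tool is Lemma 10. It is a quantitative version of Landau's domain-wall argument against phase coexistence in one dimension (compare [SS]). It turns closeness of pressures into closeness of measures, as the inequalities of [RS] do for a fixed Hölder potential. It needs no spectral gap, and in our application its constant grows only exponentially in $t$.

### Conventions

Subtracting a constant from $f$, we assume $\beta=0$. Then $f(w)\le0$ for every closed path $w$. Bowen's condition gives
$$f(w)\le S_{|w|}f\le f(w)+B\ \text{ on }[w],\qquad f(u)+f(v)\le f(uv)\le f(u)+f(v)+B.\tag{1}$$

We use the following standard facts.

- Weak convergence to a probability measure is equivalent to convergence on all cylinders.
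- A family of invariant measures is tight if the corresponding laws of $x_0$ are tight.
- The map $\nu\mapsto\nu(f)$ is upper semicontinuous.
- Let $\nu$ be ergodic with $\nu[A]>0$, and let $\tau$ be the first return time to $[A]$. Then $\nu(g)=\int_{[A]}S_\tau g\,d\nu$ for nonnegative or integrable $g$ (Kac), and the normalized first return system has entropy $h(\nu)/\nu[A]$ (Abramov).

## 2. Gibbs triples

Let $t>0$ and let $F$ be irreducible, possibly infinite. A *Gibbs triple* $(\mu,p,r)$ on $F$ at $t$ consists of an invariant measure $\mu$ on $\Sigma_F$, a real number $p$ and a function $r:F\to(0,\infty)$ such that, for every path $w$ in $F$ from $b$ to $c$,
$$e^{-2Bt}\mu[b]\rho(w)\le\mu[w]\le e^{2Bt}\mu[b]\rho(w),\qquad\rho(w):=e^{tf(w)-p|w|}\frac{r(c)}{r(b)}.\tag{2}$$

**Lemma 6.** *(a) Every finite irreducible $F$ carries a Gibbs triple at every $t>0$.*

*(b) For any Gibbs triple, $\mu$ is ergodic, $\mu[w]>0$ for every path $w$ in $F$, and $P_F(t)\le p$. If $f\in L^1(\mu)$, then $P_F(t)=p$ and $\mu$ is the unique equilibrium state on $\Sigma_F$.*

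*Proof.* (a) Let $\mathcal Lg(x)=\sum_{y\in\Sigma_F,\,\sigma y=x}e^{tf(y)}g(y)$. The Schauder–Tychonoff theorem gives a probability measure $m$ on $\Sigma_F$ and a number $p$ with $\mathcal L^*m=e^pm$. If $w$ ends at $c$, integrating $\mathcal L^{|w|}1_{[w]}$ gives
$$e^{tf(w)-p|w|}m[c]\le m[w]\le e^{Bt}e^{tf(w)-p|w|}m[c].$$
By irreducibility, $r(b):=m[b]$ is positive for every $b\in F$. By (1),
$$e^{-Bt}m[u]\rho(w)\le m[uw]\le e^{2Bt}m[u]\rho(w).$$
Summing over paths $u$ of length $j$ ending at $w_0$ shows that $\sigma^j_*m$ satisfies (2). Any limit point of the Cesàro averages of these measures is invariant and satisfies (2).

(b) For a path $w$ from $b$ to $c$, invariance gives $\mu[c]\ge\mu[w]$. Together with (2), this proves positivity.

Fix $a\in F$. Let $T$ be the first return map to $[a]$, and write $\mu_a=\mu(\cdot\mid[a])$. Let $\xi_k$ be the partition of $[a]$ according to the path up to the $k$-th return. These partitions generate the measurable sets. For loops $w$ at $a$ in $F$, (2) gives
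$$\bigl|\log\mu_a[w]-tf(w)+p|w|\bigr|\le2Bt.\tag{3}$$
Hence $\mu_a[uv]\ge e^{-6Bt}\mu_a[u]\mu_a[v]$ for such loops. By approximation,
$$\mu_a(X'\cap X)\ge e^{-6Bt}\mu_a(X')\mu_a(X)$$
whenever $X$ is $T$-invariant and $X'$ is measurable. Taking $X'=[a]\setminus X$ shows that $\mu_a$ is ergodic.

Thus a $\sigma$-invariant set has zero or full measure in each $[a]$. Since connecting paths have positive measure, the same alternative holds for all $a$. So $\mu$ is ergodic.

Now let $\nu$ be ergodic on $\Sigma_F$ with $f\in L^1(\nu)$. Choose $a$ with $\nu[a]>0$, and put
$$H_k=-\sum_{[w]\in\xi_k}\nu_a[w]\log\nu_a[w],\qquad H_k'=-\sum_{[w]\in\xi_k}\nu_a[w]\log\mu_a[w].$$
By (1), (3) and Kac's formula,
$$\left|H_k'-k\,\frac{p-t\nu(f)}{\nu[a]}\right|\le3Bt.$$
Jensen's inequality gives $H_k\le H_k'<\infty$. By Abramov's formula, $\lim H_k/k=\inf H_k/k=h(\nu)/\nu[a]$. Therefore $h(\nu)+t\nu(f)\le p$, with equality if $\nu=\mu$.

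Conversely, equality implies that the relative entropies $H_k'-H_k$ are at most $3Bt$. The martingale of densities of $\nu_a$ with respect to $\mu_a$ on $\xi_k$ is then uniformly integrable, so $\nu_a\ll\mu_a$. The ergodic measures $\nu$ and $\mu$ are therefore not mutually singular, and hence coincide. Ergodic decomposition handles non-ergodic $\nu$. ∎

In particular, $\mu_t^F$ is well defined for every finite irreducible $F$.

## 3. Estimates uniform in the temperature and the alphabet

In Sections 3 and 5 we assume the hypotheses of Theorem 1 and fix $A_0$, $\Gamma$ and $t_0>s$. All triples are taken at some $t\ge t_0$. **Constants never depend on $t$, on the triple, or on the set $F$ carrying it.** Since $t\ge t_0$, constant factors can be absorbed into factors $e^{Ct}$.

**Lemma 7.** *There is $p_0>0$ such that $p\le p_0$ for every Gibbs triple on a set containing $A_0$.*

*For each finite irreducible $A\supset A_0$ there is $C_A>0$ such that every Gibbs triple on $F\supset A$ satisfies $r(c)/r(b)\le e^{C_At}$ for $b,c\in A$, and*
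$$e^{-C_At}\mu[A]\,e^{tf(w)-p|w|}\le\mu[w]\le e^{C_At}e^{tf(w)-p|w|}\tag{4}$$
*for all paths $w$ in $F$ with endpoints in $A$.*

*Proof.* By $(E_s)$, we can choose $p_0>0$ with $\sum_\Gamma e^{s(f(\gamma)+B)-p_0|\gamma|}\le\frac12$. Fix $a\in A_0$. A loop $w$ at $a$ is a concatenation of excursions $\gamma_i$, and
$$tf(w)\le sf(w)\le s\sum_i(f(\gamma_i)+B).$$
So the sum of $e^{tf(w)-p_0|w|}$ over all loops at $a$ is at most $1$. The sum of $\mu[w]$ over these loops diverges, by Poincaré recurrence. Hence (3) forces $p<p_0$.

Fix paths $q_{bc}$ in $A$ from $b$ to $c$. The inequality $\mu[q_{bc}]\le\mu[b]$ and (2) give
$$r(c)/r(b)\le\exp\bigl(2Bt-tf(q_{bc})+p_0|q_{bc}|\bigr)\le e^{Ct}.$$
By symmetry, $r(c)/r(b)\ge e^{-Ct}$. Then $\mu[c]\ge\mu[q_{bc}]\ge e^{-C't}\mu[b]$. Summing over $b\in A$ gives $\mu[c]\ge e^{-C''t}\mu[A]$. Substituting these bounds in (2) gives (4). ∎

**Lemma 8.** *There are a finite irreducible $F_0\supset A_0$ and a constant $C$ such that $\Sigma_{F_0}$ carries every maximizing measure and $P_{F_0}(t)\ge e^{-Ct}$ for $t\ge t_0$.*

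*Proof.* Let $\nu$ be an ergodic maximizing measure. We claim that
$$f(w)\ge f(q)-2B\tag{5}$$
whenever $|w|\ge1$, $\nu[w]>0$, and $q$ has the same endpoints as $w$.

A typical $x\in[w]$ contains $w$ with positive frequency. Keeping every $|w|$-th occurrence, we find initial segments $wv_1wv_2\cdots wv_k$ of length $n_k=O(k)$. Each $qv_i$ is closed, so $f(v_i)\le-f(q)$. Thus
$$S_{n_k}f(x)\le k\bigl(f(w)-f(q)+2B\bigr).$$
The left side is $o(k)$ by Birkhoff's theorem. This proves (5).

Suppose that $\nu[A_0]=0$, and choose $b$ with $\nu[b]>0$. There are arbitrarily long loops at $b$ of positive measure. They avoid $A_0$, and by (5) their weights are at least $-2B$. Attach to them a shortest path from $A_0$ to $b$ and a shortest path from $b$ to $A_0$. This produces infinitely many excursions with weights bounded below, contradicting $(E_s)$.

So $\nu[A_0]>0$. By Kac's formula, every symbol of positive measure lies on an excursion of positive measure. By (5), the weights of these excursions have a lower bound independent of $\nu$. Only finitely many excursions satisfy this bound. Choose a finite irreducible $F_0$ containing $A_0$ and all their symbols, and large enough that $\Sigma_{F_0}$ is not a single periodic orbit. By ergodic decomposition, $\Sigma_{F_0}$ carries all maximizing measures.

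For the pressure bound, take a bi-infinite sequence $z$ in the support of the natural extension of $\nu$. By (5), the weights of its subpaths are bounded below. If $z$ is not periodic, put $y=z$. Otherwise, choose a loop at $z_0$ in $F_0$ that is not a subpath of $z$, and insert it at position $0$ to obtain $y$. This $y$ is not periodic, because it agrees with $z$ on a half-line but differs from $z$.

In both cases, by (1), all subpaths of $y$ have weight at least $-C_1$ for some $C_1>0$. By the Morse–Hedlund theorem, the nonperiodic sequence $y$ has at least $n$ distinct subpaths of length $n$. Apply (4) to $\mu_t^{F_0}$ with $A=F_0$, and put $C_2=C_1+C_{F_0}$. We get
$$1\ge n\,e^{-C_2t}e^{-nP_{F_0}(t)}.$$
Taking $n=\lceil e^{1+C_2t}\rceil$ gives $P_{F_0}(t)\ge1/n\ge e^{-Ct}$. ∎

Put $\Omega_A=\{x:x_0\notin A\text{ or }x_1\notin A\}$.

**Lemma 9.** *For every $L>0$ there is a finite irreducible $A\supset F_0$ such that every Gibbs triple on any irreducible $F\supset F_0$ satisfies*
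$$\int_{\Omega_A}(1+|f|)\,d\mu\le e^{-Lt}.$$

*Proof.* By Lemmas 6 and 8, $p\ge P_{F_0}(t)\ge e^{-Ct}$. Hence $|\gamma|e^{-p|\gamma|}\le1/p\le e^{Ct}$. Applying (4) with the set $F_0$, we obtain
$$|\gamma|\,\mu[\gamma]\le e^{C't}e^{tf(\gamma)}\qquad(\gamma\in\Gamma).$$
Since $|f|=2f^+-f$ and $f$ is bounded above, we also have $S_{|\gamma|}(1+|f|)\le C|\gamma|(1+|f(\gamma)|)$ on $[\gamma]$.

Given $R>0$, let $A\supset F_0$ be a finite irreducible set containing the symbols of the finitely many excursions with $f(\gamma)\ge-R$. Kac's formula gives
$$\int_{\Omega_A}(1+|f|)\,d\mu\le e^{C''t}\sum_{f(\gamma)<-R}(1+|f(\gamma)|)e^{tf(\gamma)},$$
with $C''$ independent of $R$.

Fix $s_1\in(s,t_0)$ and put $\theta=1-s_1/t_0>0$. In this sum, $tf(\gamma)\le s_1f(\gamma)-\theta Rt$. Moreover $\sum_\Gamma(1+|f(\gamma)|)e^{s_1f(\gamma)}<\infty$ by $(E_s)$. The integral is therefore at most $e^{(C'''-\theta R)t}$, with $C'''$ independent of $R$. Take $R$ large. ∎

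## 4. A comparison lemma

Suppose that a long $\mu$-typical path can be followed by a long $\nu$-typical path at a bounded price. If $\mu$ and $\nu$ differ, a suitable Birkhoff sum has a V-shaped minimum at the junction. Such minima are rare under any invariant measure. The next lemma makes this quantitative.

**Lemma 10.** *Let $\mu,\nu$ be invariant measures on $\Sigma$, and let $A$ be finite with $\mu[A],\nu[A]\ge1-\eta$. For $b,c\in A$, let $q_{bc}$ be a path from $b$ to $c$ of length at most $\ell$. Suppose that, for some integer $N\ge1$ and some $K>0$,*
$$\mu[u\,q_{u_Nv_0}\,v]\ge K^{-1}\mu[u]\,\nu[v]\tag{6}$$
*for all paths $u,v$ of length $N$ with endpoints in $A$. Then, for $0\le n\le N/2$,*
$$\|\mu-\nu\|_n\le\max\left\{16\eta,\ 8\left(\frac{K(\ell+1)(n+\ell+1)}{N}\right)^{1/3}\right\}.$$

*Proof.* Write $\|\mu-\nu\|_n=4\delta$, and assume $\delta>4\eta$. Choose a set $X$ determined by $x_0,\dots,x_n$ with $\nu(X)-\mu(X)=4\delta$. Put
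$$\psi=1_X-\tfrac12\bigl(\mu(X)+\nu(X)\bigr),\qquad W_k=S_k\psi,\qquad m=N-n,\qquad g=n+\ell.$$
Then $|\psi|\le1$, $\nu(\psi)=2\delta$ and $\mu(\psi)=-2\delta$. The functions $W_0,\dots,W_m$ are determined by $x_0,\dots,x_N$.

*Step 1: each side of the V is likely.* Let $Y=\{W_k\ge k\delta\text{ for all }k\ge1\}$. The maximal ergodic theorem, applied to $\delta-\psi$, gives $\int_{Y^c}(\delta-\psi)\,d\nu\ge0$. Hence
$$\delta=\int(\psi-\delta)\,d\nu\le\int_Y(\psi-\delta)\,d\nu\le\nu(Y).$$
Apply the same argument to $-\psi$ and the inverse shift on the natural extension of $\mu$. By invariance, it gives
$$\mu\{W_{m-k}-W_m\ge k\delta\text{ for }0\le k\le m\}\ge\delta.$$

Among the paths of length $N$ with endpoints in $A$, let $\mathcal U$ consist of those on which $W_{m-k}-W_m\ge k\delta$ for $0\le k\le m$. Let $\mathcal V$ consist of those on which $W_k\ge k\delta$ for $0\le k\le m$. Both $\sum_{\mathcal U}\mu[u]$ and $\sum_{\mathcal V}\nu[v]$ are at least $\delta-2\eta\ge\delta/2$.

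*Step 2: gluing.* Sort the pairs $(u,v)\in\mathcal U\times\mathcal V$ by the length $j\le\ell$ of their connecting path $q$. For fixed $j$, the cylinders $[uqv]$ are disjoint. By (6), for some $j$ their union $G$ satisfies
$$\mu(G)\ge\frac{\delta^2}{4K(\ell+1)}.\tag{7}$$

*Step 3: $G$ is rare.* For $x\in G$, the path $v$ starts at time $m+n+j\le m+g$. Since $|\psi|\le1$ and $\delta\le1$,
$$W_{m+k}(x)-W_m(x)\ge k\delta-2g\qquad(0\le k\le m).$$
If also $\sigma^kx\in G$, with $0\le k\le m$, then the definition of $\mathcal U$ gives
$$W_m(x)-W_{m+k}(x)=W_{m-k}(\sigma^kx)-W_m(\sigma^kx)\ge k\delta.$$
Adding the two inequalities yields $k\le g/\delta$.

Thus every orbit visits $G$ at most $g/\delta+1\le(g+1)/\delta$ times during the times $0,\dots,m$. Integrating, and using $m+1\ge N/2$, we obtain
$$\mu(G)\le\frac{2(g+1)}{\delta N}.$$
With (7) this gives $\delta^3\le8K(\ell+1)(g+1)/N$, as required. ∎

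## 5. Proof of Theorem 1 and its corollaries

**Existence and uniqueness.** Fix $t\ge t_0$. Take finite irreducible sets $F_k\supset F_0$ increasing to $\mathbb N$, with Gibbs triples $(\mu_k,p_k,r_k)$. Normalize $r_k(a)=1$ for a fixed $a\in A_0$.

By Lemmas 7 and 8, $0\le p_k\le p_0$, and for each $b$ the numbers $r_k(b)$ are eventually bounded away from $0$ and $\infty$. By Lemma 9, $(\mu_k)$ is tight. Along a subsequence, $\mu_k$, $p_k$ and every $r_k(b)$ converge. Cylinders are clopen, so (2) passes to the limit. We obtain a Gibbs triple $(\mu,p,r)$ on $\mathbb N$.

The function $f$ is bounded outside $\Omega_A$ for finite $A$, by (1). So Lemma 9 gives $f\in L^1(\mu)$. By Lemma 6, $P(t)=p\le p_0$ and $\mu$ is the unique equilibrium state. Since $t_0>s$ was arbitrary, this covers all $t>s$.

Lemmas 7 and 9 now apply both to $\mu_t$ and to $\mu_t^F$. It suffices to find a separate finite set for each of (a), (b) and (c).

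**(a)** Clearly $P_F\le P$. By Lemma 9, fix a finite irreducible $A_1\supset F_0$ such that $\mu[A_1]\ge7/8$ for all triples on sets containing $F_0$.

Let $M$ be large. For all sufficiently large $F\supset A_1$, Lemma 9 gives $\mu_t[F]\ge1-e^{-2Mt}$ for every $t\ge t_0$. Put $n=\lceil e^{Mt}\rceil$. The paths of length $n$ in $F$ with endpoints in $A_1$ have total $\mu_t$-measure at least
$$\tfrac34-(n+1)e^{-2Mt}\ge\tfrac12.$$
By (4), each of them satisfies
$$\mu_t[w]\le2e^{2C_{A_1}t}e^{-n(P(t)-P_F(t))}\mu_t^F[w].$$
Summing gives
$$P(t)-P_F(t)\le(\log4+2C_{A_1}t)e^{-Mt}.$$
For $M$ large, this is at most $e^{-Lt}$ for all $t\ge t_0$.

**(b)** We choose $A$, then $M$, then $F$.

By Lemma 9, fix a finite irreducible $A\supset F_0$ such that $\mu[A]\ge1-\eta$, where $\eta=e^{-Lt}/16$, for all triples on sets containing $F_0$. Fix connecting paths $q_{bc}$ in $A$, of length at most $\ell$.

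Given $M$, part (a) shows that $P(t)-P_F(t)\le e^{-Mt}$ for all $t\ge t_0$, once $F\supset A$ is sufficiently large. Put $N=\lfloor e^{Mt}\rfloor$, so that $N(P(t)-P_F(t))\le1$. Let $u,v$ have length $N$ and endpoints in $A$, and let $q$ be their connecting path. By (1) and (4),
$$\begin{aligned}
\mu_t[uqv]&\ge\tfrac12e^{-C_At}\,e^{tf(q)-p_0\ell}\,e^{tf(u)-NP(t)}\,e^{tf(v)-NP_F(t)-1}\\
&\ge\tfrac12e^{-3C_At}\,e^{tf(q)-p_0\ell-1}\,\mu_t[u]\,\mu_t^F[v].
\end{aligned}$$
If $v$ leaves $F$, the last inequality is trivial.

So (6) holds for $\mu=\mu_t$ and $\nu=\mu_t^F$ with $K=e^{Ct}$, where **$C$ depends on $A$ but not on $M$ or $F$**. Choose $M$ so large that, for all $t\ge t_0$,
$$e^{Lt}\le N/2\qquad\text{and}\qquad8\left(\frac{e^{Ct}(\ell+1)(e^{Lt}+\ell+1)}{N}\right)^{1/3}\le e^{-Lt}.$$
Lemma 10 then gives (b).

**(c)** Let $L'>L$. Take $A$ from Lemma 9 for the exponent $L'$, and put $H=\sup_{\Sigma\setminus\Omega_A}|f|<\infty$. For $\nu\in\{\mu_t,\mu_t^F\}$ we have $\nu((|f|-H)^+)\le e^{-L't}$.

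Let $n=\lceil e^{L't}\rceil$, and let $\varphi(x)$ be the truncation of $f(x_0\dots x_n)/n$ to $[-H,H]$. By (1) and the convexity of $y\mapsto(|y|-H)^+$,
$$\left|\tfrac1nS_nf-\varphi\right|\le\tfrac Bn+\tfrac1nS_n(|f|-H)^+.$$
Hence $|\nu(f)-\nu(\varphi)|\le(B+1)e^{-L't}$ for both measures. By (b) with a larger exponent, all sufficiently large $F$ satisfy
$$|\mu_t(\varphi)-\mu_t^F(\varphi)|\le2H\|\mu_t-\mu_t^F\|_n\le e^{-L't}.$$
Now use $h(\mu_t)=P(t)-t\mu_t(f)$, the same identity on $\Sigma_F$, and (a) with exponent $L'$. We get
$$|h(\mu_t)-h(\mu_t^F)|\le\bigl(1+(2B+3)t\bigr)e^{-L't}.$$
Taking $L'$ large proves (c). ∎

**Proof of Corollary 3.** Take $F\supset F_0$ as in Theorem 1 with $L=1$. By (b), $\mu_t[w]-\mu_t^F[w]\to0$ for every $w$. This proves the first assertion. Since $\Sigma_F$ is compact, every sequence $t_k\to\infty$ has a subsequence along which both families converge.

Let $h_*$ be the supremum of the entropies of maximizing measures. These measures all live on $\Sigma_F$, so
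$$h(\mu_t^F)\ge P_F(t)\ge h_*,\qquad-t^{-1}\log|F|\le\mu_t^F(f)\le0.$$
Thus any limit $\mu_\infty=\lim\mu_{t_k}^F$ is maximizing. Upper semicontinuity of entropy on $\Sigma_F$ gives
$$h_*\ge h(\mu_\infty)\ge\limsup_kh(\mu_{t_k}^F)\ge h_*.$$
It follows that $h(\mu_\infty)=h_*$ and $h(\mu_t^F)\to h_*$. Part (c) gives $h(\mu_t)\to h_*$. ∎

**Proof of Corollary 4.** Fix $w$. Apply (4) with a finite irreducible set containing $A_1$ and the symbols of $w$. This gives a constant $C_w$ such that
$$\mu_t[w]\ge e^{-C_wt}\quad\text{and}\quad\mu_t^F[w]\ge e^{-C_wt}\tag{8}$$
for all sufficiently large $F$. By Theorem 1(b) with $L=C_w+1$, some finite irreducible $F$ satisfies
$$\mu_t[w]=\mu_t^F[w]\bigl(1+O(e^{-t})\bigr).$$
So far we have not used finite range.

For finite-range $f$, pass to a higher block presentation of $\Sigma_F$ and put $\lambda=e^t$. Then $\mu_t^F$ is the Markov measure given by the Perron eigenvalue and normalized Perron eigenvectors of an irreducible matrix. The nonzero entries of this matrix are real powers of $\lambda$, and the Perron data are semialgebraic functions of the entries. Hence $\lambda\mapsto\mu_{\log\lambda}^F[w]$ is definable in the real field with all power functions. (The use of such tameness in this problem goes back to [Br].)

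Miller [Mi] proved that a one-variable function definable in this structure is either eventually zero or asymptotic to $\kappa\lambda^\alpha$, with $\kappa\ne0$ and $\alpha\in\mathbb R$. Apply this to our function, which takes values in $(0,1]$, and then to the remainder after subtracting its leading term. This gives the stated expansion. All cylinder masses therefore converge, and Corollary 3 gives weak convergence. ∎

**Remarks.**

1. By (8), applied to a symbol outside $F$, the error in Theorem 1(b) is never superexponentially small for a fixed $F$.
2. A maximizing measure is necessary for the existence of a ground state. Indeed, if $P(t_1)<\infty$ and $t>t_1$, then $0\le P(t)\le P(t_1)+(t-t_1)\mu_t(f)$. So $\mu_t(f)\to0$, and every ground state is maximizing by upper semicontinuity.

## 6. Proof of Proposition 2

**(i)** Choose a finite nonempty $A_0$ with $\theta:=\sum_{b\notin A_0}\exp(\sup f|_{[b]})<1$. Then
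$$\sum_{\gamma\in\Gamma}e^{f(\gamma)}\le|A_0|^2e^{\sup f}\sum_{k\ge0}\theta^k<\infty.$$
Since $\sup f|_{[b]}\to-\infty$, any sequence of invariant measures with $\nu_k(f)\to0$ is tight. Its limit points are maximizing.

**(ii)** Since $\beta_\infty<0$, there are a finite nonempty $A_0$ and $\delta>0$ such that
$$\nu[A_0]\le\delta\quad\Longrightarrow\quad\nu(f)\le-\delta.\tag{9}$$
Fix connecting paths between the symbols of $A_0$, of length at most $\ell$. Any path with endpoints in $A_0$ can be closed up by one of them, so its weight is at most a constant $D\ge0$.

Closing up an excursion $\gamma$ gives a periodic measure with $\nu[A_0]\le(\ell+1)/|\gamma|$. Using (9) for long excursions and the bound $D$ for short ones, we find $C>0$ with
$$f(\gamma)\le C-\delta|\gamma|\qquad(\gamma\in\Gamma).\tag{10}$$

Take a finite family $\mathcal E$ of excursions of length $n$ with common endpoints, and let $q$ be their closing path. Concatenate the loops $\gamma q$ independently, with probabilities proportional to $e^{t_1f(\gamma)}$, and average over $n+|q|$ shifts. The resulting invariant measure shows that
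$$(n+|q|)P(t_1)\ge t_1f(q)+\log\sum_{\gamma\in\mathcal E}e^{t_1f(\gamma)}.$$
Hence $\sum_{|\gamma|=n}e^{t_1f(\gamma)}=O(e^{nP(t_1)})$. Put $s=t_1+(P(t_1)+1)/\delta$. By (10), $\sum_{|\gamma|=n}e^{sf(\gamma)}=O(e^{-n})$, which proves $(E_s)$.

For uniformly continuous $f$, the existence of a maximizing measure is proved in [Ve]. Here is a proof in our setting. Call $\gamma$ *bad* if $f(\gamma)\le-\max\{C,2(D+2B)\}$. All but finitely many excursions are bad, and by (10) bad excursions satisfy
$$f(\gamma)+D+2B\le\tfrac12f(\gamma)\le-\tfrac\delta4|\gamma|.$$
Take ergodic $\nu_k$ with $\nu_k(f)\to0$. By (9), $\nu_k[A_0]>0$ for large $k$. Cut a typical orbit into its bad excursions and the paths between them. Each intermediate path has Birkhoff sum at most $D+B$. The ergodic theorem gives
$$\nu_k(f)\le-\frac\delta4\sum_{\gamma\text{ bad}}|\gamma|\,\nu_k[\gamma].$$
So this sum tends to $0$. By Kac's formula, $\nu_k[A]\to1$, where $A$ is the finite set of symbols on the other excursions. Thus $(\nu_k)$ is tight, and its limit points are maximizing.

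**(iii)** A *flower* is a graph consisting of a vertex $a$ with a self-loop, together with further loops at $a$, called petals, whose interiors are disjoint. Take one petal with $k$ inner vertices for each $k\ge1$. Put $f=0$ on $[a]$, and $f=-k^{-1/2}$ on the inner vertices of the $k$-th petal.

The fixed point $a^\infty$ carries a maximizing measure. The $k$-th petal costs $\sqrt k$, so $(E_s)$ holds with $A_0=\{a\}$ for every $s>0$. The periodic measures on the petals show that $\beta_\infty=0=\beta$. ∎

## 7. Proof of Theorem 5

Let $f$ be bounded and depend only on $x_0$. Fix a symbol $a$ and $z\in(0,1)$. Suppose that $Z=\sum_\gamma z^{|\gamma|}e^{tf(\gamma)}$, summed over first return loops at $a$, is finite. For ergodic $\nu$ with $\nu[a]>0$, the formulas of Abramov and Kac and Jensen's inequality give
$$h(\nu)+t\nu(f)+\log z\le\nu[a]\sum_\gamma\nu_a[\gamma]\log\frac{z^{|\gamma|}e^{tf(\gamma)}}{\nu_a[\gamma]}\le\nu[a]\log Z.\tag{11}$$
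Equality holds throughout exactly when the successive loops are independent with law $z^{|\gamma|}e^{tf(\gamma)}/Z$.

**(a)** For $k\ge1$ put
$$d_k=\sqrt k+\sup\bigl(\{0\}\cup\{R:\omega(R)<k+1\}\bigr).$$
Then $d_k=o(k)$, and $d_k\le R$ implies $k+1\le\omega(R)$.

Take a flower with $2^k$ petals having $k$ inner vertices, for each $k\ge1$. Put $f=0$ on $[a]$, and $f=-d_k/k$ on those inner vertices. Then $f$ is bounded, and $a^\infty$ carries a maximizing measure. With $A_0=\{a\}$,
$$\mathcal N(R)=1+\sum_{k:\,d_k\le R}2^k\le e^{\omega(R)}.$$

Choosing uniformly and independently among the petals with $k$ inner vertices gives
$$P(t)\ge\frac{k\log2-td_k}{k+1}.$$
Letting $k\to\infty$ yields $P(t)\ge\log2$. For $z=\frac12$ we have $Z=\frac12+\frac12\sum_ke^{-td_k}$, which is less than $1$ for large $t$. Every invariant measure charges $[a]$. So (11) gives $h(\nu)+t\nu(f)<\log2$ for every ergodic $\nu$, and hence for every invariant $\nu$. There is no equilibrium state.

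**(b)** Choose a set $J$ of positive integers such that both $J$ and its complement have upper density $1$. Take vertices $a,b,b'$, self-loops at $b$ and $b'$, and edges $b\to a$ and $b'\to a$. For each $k\ge1$, add a path of length $2^k$ from $a$, ending at $b$ if $k\in J$ and at $b'$ otherwise. These paths have disjoint interiors. Let $f=-1_{[a]}$.

The first return loops at $a$ are indexed by $k\ge1$ and by the number $j\ge1$ of visits to $b$ or $b'$. Such a loop has length $2^k+j$ and weight $-1$. Put $Q(z)=\sum_{k\ge1}z^{2^k}$, and define $z=z_t\in(0,1)$ by
$$e^{-t}Q(z)\frac z{1-z}=1.$$
Then $z_t$ increases continuously to $1$.

The loop law $e^{-t}z^{2^k+j}$ has finite mean length, so independent loops with this law define an ergodic invariant measure $\mu_t$. By (11), $\mu_t$ is the only ergodic measure charging $[a]$ for which $h(\nu)+t\nu(f)\ge-\log z$. The only ergodic measures not charging $[a]$ sit on the two fixed points, and they give the value $0<-\log z$. So $\mu_t$ is the unique equilibrium state.

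Under the loop law, $k$ and $j$ are independent, and $j$ has mean $1/(1-z)$. Since $2^{k-1}z^{2^k}\le\sum_{2^{k-1}<i\le2^k}z^i$, the mean of $2^k$ is at most $2/((1-z)Q(z))$. As $Q(z_t)\to\infty$, we obtain
$$\mu_t[b]+\mu_t[b']\to1,\qquad\frac{\mu_t[b]}{\mu_t[b]+\mu_t[b']}=\frac{\sum_{k\in J}z^{2^k}}{Q(z)}.$$
At $z=\exp(-2^{-m})$, the last ratio equals
$$\frac{\#(J\cap[1,m])+O(1)}{m+O(1)}.$$
By the choice of $J$, $\mu_t[b]\to1$ along one sequence $t\to\infty$, and $\mu_t[b']\to1$ along another. The Dirac measures at $b^\infty$ and $(b')^\infty$ are therefore both ground states. ∎
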